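# Symmetrized trace Born-Infeld action and the BPS bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle a question left open in Tseytlin's review of the Born-Infeld action: does the symmetrized trace non-abelian action obey the BPS bound? In four Euclidean dimensions it does, for every gauge group and every field strength at which its defining series converges. We also find the radius of convergence for generic fields and the optimal form of the bound. Under analytic continuation to strong fields the bound survives for $SU(2)$ but fails for $U(2)$ and $SU(3)$. In particular, BPST instantons of size $R<\sqrt{4\pi\alpha'}$ are unstable in the $U(2)$ theory. The six-dimensional Kähler version of the bound fails for arbitrarily weak fields.

## 1. Introduction

The Born-Infeld (BI) action was introduced to put an upper limit on the electric field. Fifty years later it was derived from open string theory, with the limit set by the string tension [1]. With the arrival of D-branes another of its properties became important. In four Euclidean dimensions $\det(\delta_{\mu\nu}+F_{\mu\nu})$ is a sum of squares, so the action is bounded below by a topological term, and self-dual fields saturate the bound [2].

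For $N$ coincident branes Tseytlin proposed the non-abelian (NBI) Lagrangian [3]

$$
\mathcal L(F)={\rm Str}\sqrt{\det(\delta_{\mu\nu}+F_{\mu\nu})}\,,\qquad 2\pi\alpha'=1 . \tag{1.1}
$$

Here the $F_{\mu\nu}$ are Hermitian $N\times N$ matrices. The square root is expanded in powers of $F$, and the trace of each monomial is averaged over all orderings. Yang-Mills instantons and BPS monopoles solve the resulting equations [4]. Brecher argued that they also minimize the energy, by completing the square under Str [5].

This argument has a gap, because the symmetrized trace of a positive function need not be positive. The gap was pointed out in section 6.2 of the review [6], where it was also noted that the answer may depend on the convergence of the series. The bound was suggested there for $SU(2)$ and left open in general. Later work summed the series for special $SU(2)$ configurations [7] and studied the string corrections to (1.1) [8], but we know of no proof or disproof of the bound.

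To state our results, split $F$ into its self-dual and anti-self-dual parts,

$$
a_i=\tfrac12\big(F_{i4}+\tfrac12\epsilon_{ijk}F_{jk}\big),\qquad b_i=\tfrac12\big(F_{i4}-\tfrac12\epsilon_{ijk}F_{jk}\big),\qquad \tfrac14{\rm tr}\,F_{\mu\nu}F^*_{\mu\nu}={\rm tr}(a^2-b^2).
$$

With $n,n'$ unit 3-vectors and $\|\cdot\|$ the operator norm, define

$$
\rho_+=\max_n\|n\cdot a\|,\qquad \rho_-=\max_{n'}\|n'\cdot b\|,\qquad \rho=\max_{n,n'}\|n\cdot a+n'\cdot b\| .
$$

Thus $\rho$ is the largest norm of a single component $F_{34}$ in any orthonormal frame. We shall prove the following.

(i) For any $N$, *whenever the series (1.1) converges*,

$$
\mathcal L\ \ge\ N+\tfrac14\big|{\rm tr}\,F_{\mu\nu}F^*_{\mu\nu}\big| , \tag{1.2}
$$

with equality only for self-dual or anti-self-dual $F$. The series converges for $\rho<1$ and generically diverges for $\rho>1$.

(ii) $\mathcal L$ has a unique analytic continuation along real rays to all $F$. If $\rho_+\le1$, then for *arbitrarily large* anti-self-dual part

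$$
\mathcal L\ \ge\ N+\tfrac14{\rm tr}\,F_{\mu\nu}F^*_{\mu\nu}+\tfrac18\,h(\rho_+)\,{\rm tr}\,(F_{\mu\nu}-F^*_{\mu\nu})^2,\qquad h(x)\equiv\frac{1-x^2}{(1+x^2)^2}. \tag{1.3}
$$

For $U(N)$, $N\ge2$, neither the coefficient $h(\rho_+)$ nor the threshold $\rho_+=1$ can be improved.

(iii) For $SU(2)$, in any representation, (1.2) holds at all field strengths. It fails at strong fields for $U(N)$ with $N\ge2$ and for $SU(N)$ with $N\ge3$.

(iv) The corresponding Kähler bound in $D=6$ fails for arbitrarily weak $SU(2)$ fields.

The idea is to reduce Str of six matrices to an average of Str of two. For two matrices there is a substitute for positivity, which comes from the work of Stahl and Heinävaara on the Bessis-Moussa-Villani (BMV) conjecture [9,10]. It turns the bound into an inequality for a fourth derivative of the abelian Lagrangian. We consider only Euclidean, or static magnetic, configurations, and our statements concern the action (1.1) without its string corrections.

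## 2. Symmetrized trace beyond perturbation theory

### 2.1. Definition

For Hermitian matrices $M_1,\dots,M_d$ the symmetrized trace of polynomials is fixed by

$$
{\rm Str}\,e^{i\xi\cdot M}={\rm tr}\,e^{i\xi\cdot M}. \tag{2.1}
$$

The right side is entire in $\xi$, of exponential type, and bounded for real $\xi$. By the Paley-Wiener-Schwartz theorem it is the Fourier transform of a compactly supported distribution on $\mathbb R^d$. We define ${\rm Str}f(M)$, for any smooth $f$, as the value of this distribution on $f$. This is the trace of the Weyl functional calculus [11]. It is additive on block-diagonal matrices and covariant under linear maps of the variables.

The abelian BI Lagrangian is real analytic at all real Euclidean $F$. Hence $\mathcal L(\lambda F)$ is real analytic for all real $\lambda$, and its Taylor series at $\lambda=0$ is the series (1.1). This definition is therefore the unique analytic continuation along the ray. If the series converges at $\lambda=1$, Abel's theorem shows that its sum is $\mathcal L(F)$.

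### 2.2. Reduction to two matrices in $D=4$

For commuting fields put $x=|a|$, $y=|b|$. The abelian Lagrangian is

$$
L(x,y)=\sqrt{(1+x^2-y^2)^2+4y^2}=\sqrt{(1+y^2-x^2)^2+4x^2}.
$$

Let $\langle\cdots\rangle$ denote the uniform average over unit vectors. For a fixed 3-vector $a$, the projection $n\cdot a$ is uniformly distributed on $[-|a|,|a|]$. So for any smooth function $f$ of $x^2$ and $y^2$,

$$
f(|a|,|b|)=\big\langle\hat f(n\cdot a,\,n'\cdot b)\big\rangle,\qquad \hat f\equiv\partial_x\partial_y(xyf). \tag{2.2}
$$

It follows that ${\rm Str}f=\langle{\rm Str}\,\hat f(A,B)\rangle$, with $A=n\cdot a$ and $B=n'\cdot b$.

For two Hermitian matrices, choose an orthonormal eigenbasis of $A$ in which $B$ is diagonal within each eigenspace. Then for every smooth $g$,

$$
{\rm Str}\,g(A,B)=\sum_{i=1}^N g(A_{ii},B_{ii})+\int dx\,dy\ \omega(x,y)\,\partial_y^2g(x,y),\qquad \omega\ge0 . \tag{2.3}
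$$

The density $\omega$ is integrable. It vanishes outside the numerical range, which is the set of points $(\psi^\dagger A\psi,\psi^\dagger B\psi)$ with $|\psi|=1$.

We claim no novelty for (2.3). It is a variant of Heinävaara's tracial joint spectral measure [10], and positive representations of this type were obtained by Dinh, Le and Vuong [12]. The Appendix gives a short proof of the form we need.

Averaging (2.3) over $n,n'$ gives our basic formula,

$$
{\rm Str}f=\int d\Omega_0\ \hat f+\int d\Omega_1\ \partial_y^2\hat f . \tag{2.4}
$$

Here $\Omega_0$ and $\Omega_1$ are finite *positive* measures on the plane, which depend on $F$ but not on $f$, and $\Omega_1$ is absolutely continuous. Both are supported in the region $|x|\le\rho_+$, $|x|+|y|\le\rho$. For $f=y^2$ the formula reads

$$
{\rm tr}\,b^2=3\int d\Omega_0\,y^2+6\int d\Omega_1 . \tag{2.5}
$$

## 3. BPS bound for the $D=4$ non-abelian action

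### 3.1. A property of the abelian Lagrangian

The excess of $L$ over the topological bound is

$$
\Delta=L-1-x^2+y^2=\frac{2y^2}{1+x^2}+O(y^4).
$$

By (2.4), what matters is the sign of $G\equiv\partial_y^2\hat\Delta=\partial_x\partial_y^3(xy\Delta)$. We shall show that

$$
G(x,y)\ \ge\ 12\,h(x)\qquad\text{for }|x|\le1\text{ and all }y, \tag{3.1}
$$

and that $G>0$ in this strip except at the two points $(\pm1,0)$.

Introduce the ratios

$$
c=\frac{1+y^2-x^2}{L},\qquad z=\frac{y^2}{L},\qquad r=\frac{1+x^2}{L},\qquad e=\frac{2x^2}{L},\qquad u=r+z .
$$

From $L^2=(1+y^2-x^2)^2+4x^2$ they satisfy

$$
\frac{4x^2}{L^2}=1-c^2,\qquad e=u-c,\qquad r^2=1-z(2c-z),\qquad e(r-z)=1-cu . \tag{3.2}
$$

With $Y=y^2$ one has $\partial_y^3(y\Delta)=6\Delta_Y+24Y\Delta_{YY}+8Y^2\Delta_{YYY}$, where

$$
\Delta_Y=1+c,\qquad \Delta_{YY}=\frac{4x^2}{L^3},\qquad \Delta_{YYY}=-\frac{12x^2c}{L^4}.
$$

Therefore

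$$
\partial_y^3(y\Delta)=6\big[\,1+c+4(1-c^2)\,z\,(1-cz)\,\big]. \tag{3.3}
$$

To obtain $G$ we apply $1+x\partial_x$. Since $x\partial_x\ln L=e(r-z)=1-cu$, the identities (3.2) give

$$
x\partial_xc=-(1-c^2)\,u,\qquad x\partial_xz=-z\,(1-cu).
$$

The result is

$$
\tfrac16G=1+c+(1-c^2)\big[-u+12cuz+4z^2(u+c-5c^2u)\big].
$$

Using (3.2) once more, we write it as

$$
G=6(1+c)\big[c^2+(1-c)\Theta\big],\qquad \Theta=1-e+12zrc+4z^2e+20z^2c\,e\,(r-z). \tag{3.4}
$$

Now let $|x|\le1$, and put $c_0=(1-x^2)/(1+x^2)=1-e/r$. The ratio $c$ is non-decreasing in $y^2$ and equals $c_0$ at $y=0$. Together with the definitions and (3.2), this gives

$$
0\le z\le c\le1,\qquad 0\le e\le r\le1,\qquad 0\le c_0\le c .
$$

In particular $rc\ge ez$ and $c(r-z)\ge-(1-r)$. Inserting these two inequalities in (3.4),

$$
\Theta-c_0\ \ge\ e\Big[\frac{1-r}{r}+z^2(20r-4)\Big]\ \ge\ 0 .
$$

The last step is immediate for $r\ge\frac15$. For $r<\frac15$ the first term in the bracket exceeds $4$, while the second is at least $-4$. We conclude that

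$$
G\ \ge\ 6(1+c)\big[c_0+c(c-c_0)\big]\ \ge\ 6(1+c_0)\,c_0=12\,h(x). \tag{3.5}
$$

The middle expression vanishes only if $c=c_0=0$, that is, at $(\pm1,0)$. This proves (3.1).

### 3.2. Fields with subcritical self-dual part

Both $\hat\Delta$ and $\partial_y\hat\Delta$ vanish at $y=0$. Integrating (3.1) twice therefore gives $\hat\Delta\ge6h(x)y^2$ in the strip.

If $\rho_+\le1$, both measures in (2.4) are supported in the strip. Since $h$ decreases on $[0,1]$, eqs. (2.4) and (2.5) give

$$
{\rm Str}\,\Delta\ \ge\ h(\rho_+)\Big[6\int d\Omega_0\,y^2+12\int d\Omega_1\Big]=2h(\rho_+)\,{\rm tr}\,b^2 . \tag{3.6}
$$

This is (1.3), because $b^2=\frac1{16}(F_{\mu\nu}-F^*_{\mu\nu})^2$.

Even at $\rho_+=1$, the equality ${\rm Str}\,\Delta=0$ forces $b=0$. Indeed, $G>0$ almost everywhere in the strip, and $\hat\Delta>0$ there for $y\ne0$. So equality requires $\Omega_1=0$ and $\Omega_0$ supported on $y=0$, and then ${\rm tr}\,b^2=0$ by (2.5).

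### 3.3. Convergence of the series

The function $Q=\frac12(1+x^2+y^2-L)$ obeys $Q=(Q-x^2)(Q-y^2)$. Lagrange inversion gives the standard expansion in Narayana numbers,

$$
L=1+x^2+y^2-2\sum_{p,q\ge1}(-1)^{k}N_{pq}\,x^{2p}y^{2q},\qquad N_{pq}=\frac{pq}{k^2(k-1)}\binom kp^2,\qquad k=p+q .
$$

By (2.4), the term of order $F^{2k}$ in (1.1), for $k\ge2$, is

$$
\mathcal L_k=(-1)^{k+1}\Big[\int d\Omega_0\,P_k+\int d\Omega_1\,\partial_y^2P_k\Big],\qquad P_k=2\sum_{\substack{p+q=k\\p,q\ge1}}(2p+1)(2q+1)N_{pq}\,x^{2p}y^{2q}. \tag{3.7}
$$

Every contribution to the bracket is non-negative, so there are no cancellations.

Next, we have

$$
\binom{2k}{2p}\Big/\binom kp^2=\binom{2k}k\Big/\Big[\binom{2p}p\binom{2q}q\Big],\qquad \frac{4^p}{2p+1}\le\binom{2p}p\le4^p .
$$

Hence the coefficients of $P_k$ agree, up to factors bounded above and below by fixed powers of $k$, with those of

$$
E_k=\tfrac12\big[(x+y)^{2k}+(x-y)^{2k}\big]-x^{2k}-y^{2k}.
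$$

In the same sense,

$$
|\mathcal L_k|\ \asymp\ \big\langle{\rm Str}\,E_k(A,B)\big\rangle=\big\langle{\rm tr}\big[(A+B)^{2k}-A^{2k}-B^{2k}\big]\big\rangle . \tag{3.8}
$$

The $2k$-th roots of the three averages on the right tend to $\rho$, $\rho_+$ and $\rho_-$, and always $\rho\ge\rho_\pm$. So the radius of convergence of $\mathcal L(\lambda F)$ is at least $1/\rho$. It is exactly $1/\rho$ when $\rho>\max(\rho_+,\rho_-)$.

This last condition is generic. Suppose $\rho=\rho_+$, and choose $n$ and $\psi\neq0$ with $A\psi=\rho\psi$. Both matrices $\rho-A\pm B$ are non-negative, and their expectation values in $\psi$ add up to zero. Hence $B\psi=0$ for every $n'$. The same argument applies to $\rho_-$. The radius is thus exactly $1/\rho$ unless the three $a_i$, or the three $b_i$, have a common null vector.

We can now prove (1.2) without any genericity assumption. Suppose that the series converges at $F$, so that the $\mathcal L_k$ are bounded. On the set

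$$
U=\{|x|+|y|>1,\ xy\ne0\}
$$

both $P_k$ and $\partial_y^2P_k\ge2P_k/y^2$ tend to infinity. By (3.7) and Fatou's lemma, $\Omega_0(U)=\Omega_1(U)=0$.

It follows that $\Omega_1$, being absolutely continuous, is carried by the strip $|x|\le1$, where $G\ge0$. The measure $\Omega_0$ is carried by the strip together with the axis $y=0$, where $\hat\Delta\ge0$. Therefore ${\rm Str}\,\Delta\ge0$, and as in section 3.2 equality holds only for $b=0$. The series is symmetric under $a\leftrightarrow b$, which gives the opposite sign in (1.2).

## 4. Strong fields

### 4.1. $SU(2)$ theory

Let $J_a$ generate a representation of $SU(2)$, and let $m$ run over the eigenvalues of $J_3$. For a unit 3-vector $t$,

$$
{\rm tr}\,e^{i\xi\cdot J}=\sum_m\cos(m|\xi|)=\sum_m\partial_m\big[m\langle e^{im\xi\cdot t}\rangle\big].
$$

Comparison with (2.1) gives, for $F^0$ proportional to the identity,

$$
{\rm Str}f(F^0+F^aJ_a)=\sum_m\partial_m\Big[m\,\big\langle f(F^0+m\,t_aF^a)\big\rangle\Big]. \tag{4.1}
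$$

This is the familiar Weyl calculus of spin matrices [11]; related trace formulas were used for fuzzy spheres in [13]. For $F=F^0+F^a\sigma_a$ one sums over $m=\pm1$.

Set $F^0=0$, and let $\tan\alpha_1\ge\tan\alpha_2\ge\dots\ge0$ be the skew-eigenvalues of the abelian field $m\,t_aF^a$. In any Euclidean dimension, (4.1) sums the series to

$$
\mathcal L=\sum_m\Big\langle\Big(1+\sum_j\sin^2\alpha_j\Big)\prod_j\frac1{\cos\alpha_j}\Big\rangle . \tag{4.2}
$$

The topological density is quadratic in $F$, so

$$
N\pm\tfrac14{\rm tr}\,F_{\mu\nu}F^*_{\mu\nu}=\sum_m\big\langle1\pm3\,{\rm Pf}(m\,t_aF^a)\big\rangle .
$$

In $D=4$ we have $|{\rm Pf}|=\tan\alpha_1\tan\alpha_2$. The bound (1.2) then follows, for all field strengths, from the identity

$$
\frac{1+\sin^2\alpha_1+\sin^2\alpha_2}{\cos\alpha_1\cos\alpha_2}-1-3\tan\alpha_1\tan\alpha_2=\frac{1-\cos(\alpha_1-\alpha_2)+(\sin\alpha_1-\sin\alpha_2)^2}{\cos\alpha_1\cos\alpha_2}\ \ge0 . \tag{4.3}
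$$

The proof also works in $D>4$, with $FF^*$ taken along any 4-plane. The Pfaffian of a $4\times4$ block is at most $\tan\alpha_1\tan\alpha_2$, by interlacing of singular values, and the remaining angles only increase (4.2). So the $SU(2)$ bound persists when further scalars are excited.

This confirms the expectation of [6], although not the reason offered there, which was that Str is an average with a positive Gaussian weight. No positive weight can reproduce Str. The values ${\rm Str}\,1={\rm Str}\,\sigma_a^2={\rm Str}\,\sigma_a^4=2$ would force $t_a^2=1$ for each $a$, whereas ${\rm Str}\,\sigma_1^2\sigma_2^2=\frac23$.

### 4.2. $U(2)$ and $SU(3)$ theories

In the $U(2)$ theory take $a_i=s\sigma_i$ and $b_i=\beta_i\mathbf 1$, so that $\rho_+=s$. Eq. (4.1) gives

$$
{\rm Str}\,\Delta=2\,\partial_s\big[s\,\Delta(s,|\beta|)\big]=2h(s)\,{\rm tr}\,b^2+O(\beta^4). \tag{4.4}
$$

For $s\le1$ this shows that the coefficient in (3.6) is optimal. For every $s>1$ it shows that the bound is violated at small $\beta\neq0$.

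The continued $U(2)$ Lagrangian is not even bounded below. For $s=2\lambda$, $|\beta|=3\lambda$ and $\lambda\to\infty$,

$$
\mathcal L=2\,\partial_s(sL)=2(\beta^2-3s^2)+O(1)=-6\lambda^2+O(1).
$$

For $SU(3)$, let $v$ be a unit 3-vector and consider the block-diagonal field

$$
a_i=(s\sigma_i+\gamma v_i)\oplus(-2\gamma v_i),\qquad b_i=\varepsilon\,v_i\,{\rm diag}(1,1,-2).
$$

In the $2\times2$ block, (4.1) gives

$$
{\rm Str}\,\frac1{1+a^2}=\frac1\gamma\Big[\frac{\gamma+s}{1+(\gamma+s)^2}+\frac{\gamma-s}{1+(\gamma-s)^2}\Big].
$$

Choosing $\gamma=3$ and $s=4$, we find

$$
{\rm Str}\,\Delta=2\varepsilon^2\Big(-\frac3{25}+\frac4{37}\Big)+O(\varepsilon^4)=-\frac{22}{925}\,\varepsilon^2+O(\varepsilon^4)<0 .
$$

Adding a zero block extends both examples to larger $N$. This completes the proof of (ii) and (iii).

## 5. Stability of instantons and monopoles

Our inequalities are algebraic, so they hold pointwise on any oriented Riemannian 4-manifold. Within a given topological sector, a self-dual connection minimizes $S=\int(\mathcal L-N)$ against every connection for which the series converges everywhere. It also minimizes $S$ against every connection with $\rho_+\le1$. For $SU(2)$ no restriction is needed.

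Dimensional reduction, $F_{i4}=D_iX$, gives the monopole bound $E\ge|\int d^3x\,{\rm tr}\,B_iD_iX|$ for static magnetic fields whose series converges, and for all such $SU(2)$ fields. Further reductions give the bounds saturated by solutions of the Hitchin and Nahm equations. This proves the static magnetic bounds asserted in [5] wherever the series makes sense.

The threshold $\rho_+=1$ is also visible on actual solutions. The BPST instanton of size $R$ [14] has, at distance $d$ from its centre and in a suitable gauge,

$$
a_i=-s\,\sigma_i,\qquad b_i=0,\qquad s=\frac{2R^2}{(d^2+R^2)^2}\le\frac2{R^2}.
$$

If $R^2>2$, then $\rho_+<1$ everywhere. By (1.3) the instanton is then a minimum against all topologically trivial perturbations that are uniformly small in $F$, in any $U(N)$ theory.

If $R^2<2$, there is a ball around the centre in which $s>1$. In the $U(2)$ theory add a potential $\varepsilon\,C_\mu\mathbf 1$ with compact support in this ball, and let $\beta$ be the anti-self-dual part of $dC$. The topological term does not change, and (4.1) gives

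$$
\delta S=4\varepsilon^2\int d^4x\ h(s)\,|\beta|^2+O(\varepsilon^3). \tag{5.1}
$$

Here $h(s)<0$ on the support of $C$. Since $\int dC\wedge dC=0$, the field $\beta$ vanishes identically only when $dC=0$. So the instanton has infinitely many negative modes, and nearby configurations have action below the topological bound.

Restoring units, the critical size is

$$
R_c^2=4\pi\alpha' . \tag{5.2}
$$

Supersymmetric brane configurations should be stable at any size. We therefore interpret (5.2) as a definite scale below which the corrections to (1.1) cannot be neglected.

## 6. Failure of the bound in six dimensions

On $\mathbb C^3$ with Kähler form $J$, a real $(1,1)$-form $F$ is equivalent to a Hermitian $3\times3$ matrix $M$. In the abelian theory

$$
\sqrt{\det(\delta+F)}=|\det(1+iM)|\ \ge\ {\rm Re}\det(1+iM)=1-\tfrac12*(F\wedge F\wedge J). \tag{6.1}
$$

This bound is saturated by the deformed instantons of [15]. Let $\Delta_6$ be the difference between its two sides. For small $M$,

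$$
\Delta_6=\tfrac12({\rm tr}\,M-\det M)^2\,[1+O(M^2)].
$$

Take the $SU(2)$ field $F=F^a\sigma_a$ for which $t_aF^a$ corresponds to

$$
M(t)=\varepsilon\begin{pmatrix}t_3&0&\sqrt2\,(t_1+it_2)\\0&t_3&0\\ \sqrt2\,(t_1-it_2)&0&-2t_3\end{pmatrix}-\varepsilon^3t_3\,\mathbf 1 .
$$

Then ${\rm tr}\,M=-3\varepsilon^3t_3$ and $\det M=-2\varepsilon^3t_3|t|^2+O(\varepsilon^5)$, so that

$$
\Delta_6=\tfrac12\varepsilon^6\,t_3^2\,\big(4|t|^4-12|t|^2+9\big)+O(\varepsilon^8).
$$

Eq. (4.1) multiplies the terms of degree $6,4,2$ in $t$ by $7,5,3$, and $\langle t_3^2\rangle=\frac13$. Hence

$$
{\rm Str}\,\Delta_6=\tfrac13(28-60+27)\,\varepsilon^6+O(\varepsilon^8)=-\tfrac53\,\varepsilon^6+O(\varepsilon^8). \tag{6.2}
$$

The symmetrized trace version of the pointwise bound (6.1) thus fails for arbitrarily weak fields, well inside the domain of convergence. Completing the square under Str is not valid in general, and the $D=4$ result does depend on the special property (3.1). The violation occurs at order $F^6$, where (1.1) is known to disagree with the string spectrum [8].

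## Appendix A. Symmetrized trace of two matrices

Let us prove (2.3). The density is of the form found in [10], and the argument uses the Herglotz representation, which also enters [16]. For $x$ not an eigenvalue of $A$, define

$$
\omega(x,y)=\frac1{2\pi}\sum_j|{\rm Im}\,\tau_j|,\qquad \{\tau_j\}={\rm spec}\,\big[(A-x)^{-1}(B-y)\big]. \tag{A.1}
$$

Suppose $(B-y)\psi=\tau(A-x)\psi$ with $\tau$ non-real and $|\psi|=1$. The real numbers $\psi^\dagger(A-x)\psi$ and $\psi^\dagger(B-y)\psi$ must then both vanish. So $\omega=0$ outside the numerical range.

Next we integrate $\omega$ along a line $y=y_0+\kappa x$. Put $C=B-\kappa A-y_0$, which is invertible for all but finitely many $y_0$. On this line

$$
(A-x)^{-1}(B-y)=(A-x)^{-1}C+\kappa ,
$$

and the real shift $\kappa$ does not affect (A.1).

For ${\rm Im}\,\zeta>0$, let $\tau_j(\zeta)$ be the eigenvalues of $(A-\zeta)^{-1}C$. None of them is real, since a real $\tau\ne0$ would make $\zeta$ an eigenvalue of the Hermitian matrix $A-C/\tau$. The sums of the eigenvalues above and below the real axis are therefore separately holomorphic in $\zeta$. Consequently

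$$
H(\zeta)=\sum_j|{\rm Im}\,\tau_j(\zeta)|
$$

is a positive harmonic function. As $\eta\to\infty$ we have $\eta\,(A-i\eta)^{-1}C\to iC$, so $\eta H(i\eta)\to{\rm tr}|C|$. By the Herglotz theorem,

$$
H(\zeta)=\int\frac{{\rm Im}\,\zeta}{|x-\zeta|^2}\,d\mu(x)
$$

for a positive measure $\mu$ of total mass ${\rm tr}|C|$.

Away from the spectrum of $A$, the function $H$ is continuous up to the real axis. There $\mu$ has density $H(x)/\pi=2\omega(x,y_0+\kappa x)$.

At an eigenvalue $x_0$ of $A$ with spectral projector $P$, we have $\eta\,(A-x_0-i\eta)^{-1}C\to iPC$ as $\eta\to0$. The nonzero eigenvalues of $PC$ are those of $PCP$, so $\mu$ has an atom of mass ${\rm tr}|PCP|$ at $x_0$. In the basis of section 2.2 every $PCP$ is diagonal. Subtracting the atoms from the total mass gives

$$
\int dx\ \omega(x,y_0+\kappa x)=\tfrac12\Big[{\rm tr}\,|B-\kappa A-y_0|-\sum_i|B_{ii}-\kappa A_{ii}-y_0|\Big]. \tag{A.2}
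$$

The right side is a continuous function of $y_0$ with compact support, so $\omega$ is integrable. Multiply (A.2) by $\phi''(y_0)$ and integrate by parts twice:

$$
\int dx\,dy\ \omega\,\partial_y^2\phi(y-\kappa x)={\rm tr}\,\phi(B-\kappa A)-\sum_i\phi(B_{ii}-\kappa A_{ii}).
$$

This is (2.3) for $g=\phi(y-\kappa x)$. It includes all exponentials $e^{i(\xi_1x+\xi_2y)}$ with $\xi_2\ne0$, and by continuity those with $\xi_2=0$. The two sides of (2.3) are thus compactly supported distributions with the same Fourier transform, and so they coincide.

## References

[1] M. Born and L. Infeld, Proc. Roy. Soc. A144 (1934) 425; E.S. Fradkin and A.A. Tseytlin, Phys. Lett. B163 (1985) 123.

[2] G.W. Gibbons, hep-th/9709027; J.P. Gauntlett, J. Gomis and P.K. Townsend, hep-th/9711205.

[3] A.A. Tseytlin, "On non-abelian generalisation of Born-Infeld action in string theory", hep-th/9701125.

[4] A. Hashimoto, "The shape of branes pulled by strings", hep-th/9711097; D. Brecher and M.J. Perry, hep-th/9801127.

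[5] D. Brecher, "BPS states of the non-abelian Born-Infeld action", hep-th/9804180.

[6] A.A. Tseytlin, "Born-Infeld action, supersymmetry and string theory", hep-th/9908105.

[7] I.Ya. Aref'eva, G. Ferretti and A.S. Koshelev, hep-th/9804018; V.V. Dyadichev and D.V. Gal'tsov, hep-th/0006242.

[8] A. Hashimoto and W. Taylor, hep-th/9703217; F. Denef, A. Sevrin and J. Troost, hep-th/0002180. For a recent all-order treatment see "The non-Abelian D-brane effective action from the Drinfeld associator", arXiv:2612.39767.

[9] H. Stahl, "Proof of the BMV conjecture", Acta Math. 211 (2013) 255.

[10] O. Heinävaara, "Tracial joint spectral measures", arXiv:2310.03227.

[11] R.F.V. Anderson, "The Weyl functional calculus", J. Funct. Anal. 4 (1969) 240; E. Nelson, "Operants: a functional calculus for non-commuting operators", in *Functional Analysis and Related Fields* (Springer, 1970).

[12] T.H. Dinh, C.T. Le and T.D. Vuong, "Positive planar measures for spectral pinching and the corrected BMV conjecture", arXiv:2610.31851.

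[13] S. McNamara, C. Papageorgakis, S. Ramgoolam and B. Spence, "Finite N effects on the collapse of fuzzy spheres", hep-th/0512145.

[14] A.A. Belavin, A.M. Polyakov, A.S. Schwartz and Yu.S. Tyupkin, Phys. Lett. B59 (1975) 85.

[15] M. Mariño, R. Minasian, G. Moore and A. Strominger, "Nonlinear instantons from supersymmetric p-branes", hep-th/9911206.

[16] L. Păunescu, F. Rădulescu and A. Thom, "The Bessis-Moussa-Villani conjecture in finite von Neumann algebras", arXiv:2611.23122.
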